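\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The optimal Bogomol'nyi-Prasad-Sommerfield bound for the $2D$ Gross-Pitaevskii equation with chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogomol'nyi-Prasad-Sommerfield (BPS) bounds are constructed for the two-dimensional Gross-Pitaevskii equation at positive chemical potential. The charge consists of a dressed vorticity and the flux of a current which, for holomorphic boundary data, is given by Jacobi theta functions. As the healing length tends to zero, the charge reaches $2\pi(1+4\ln 2)$ per unit of vorticity, in every smooth region and for every boundary phase. No completion of the energy density by total derivatives gives a larger constant. The bound is saturated asymptotically by configurations with fractional vorticity $1/N$, whose phases are distributed according to an elliptic function. The same configurations show that the ordinary vortices of a large condensate cannot saturate any BPS bound.
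\end{abstract}

\section{Introduction}

The Gross-Pitaevskii equation (GPE) is the basic mean-field model of a superfluid, and its quantized vortices control much of the physics of condensates \cite{PS}. In two dimensions there are few exact tools to study them. For superconductors the main such tool is the Bogomol'nyi-Prasad-Sommerfield (BPS) bound \cite{Bog}. The energy density is written as non-negative terms plus a total derivative, so that a boundary term bounds the energy and first-order equations govern the case of equality.

Canfora and Pais \cite{CP1} found a bound of this kind for the GPE at vanishing chemical potential $\mu$. Their charge is the sum of a dressed vorticity and the flux of a cubic current, and their first-order system has solutions of vorticity $1/3$ on a Riemann surface. In \cite{CP2} they extended the construction to other holomorphic superpotentials and to mixtures. A dressed-vorticity bound has since been used for pion vortices, with the isospin chemical potential tuned to cancel the potential energy \cite{CGMN}.

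A superfluid with a non-zero bulk density, however, has $\mu>0$. It was proposed in \cite{CP1} to reach this case by adding linear terms to the first-order system, but we will see that this cannot work. What remains is the elementary bound $E\geq2\pi\nu$, in the units introduced below, where $\nu$ is the total vorticity. Two questions arise: \textit{how large can a BPS bound be when $\mu>0$, and which configurations saturate it?}

We answer both when the healing length $\xi$ is small compared with the condensate. The constant $2\pi$ can be raised to $2\pi(1+4\ln2)$, and no further. For single-valued fields this is weaker than the known estimate $E\geq2\pi\nu\ln(1/\xi)-O(1)$ \cite{BBH,Sandier,Jerrard}, which relies on the quantization of circulation. A BPS bound is a pointwise statement, so it also applies to configurations with fractional vorticity, and for these our bound is sharp.

Several ingredients have precedents. Pointwise bounds for general variational problems are studied in \cite{CBFG,FT}. Korda and R\'ios-Zertuche \cite{KR} showed, with a Lagrangian designed for the purpose, that a double cover can make such relaxations fail. The differential inequality satisfied by our current is the dual constraint in the theory of harmonic maps into Wasserstein space of Brenier \cite{Brenier} and Lavenant \cite{Lavenant}. Vortices of a fixed fractional degree are analyzed in \cite{BCDP,GMM}. To our knowledge, the optimal constant, the explicit current and the saturating configurations are new.

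Section \ref{sec_bound} states the result and derives the bound, and Section \ref{sec_charge} evaluates its charge. Section \ref{sec_frac} constructs the configurations with fractional vorticity from the BPS equations. Section \ref{sec_single} treats single-valued vortices, and Section \ref{sec_concl} concludes. Three appendices contain the longer proofs.

\section{$2D$ Gross-Pitaevskii with chemical potential and its BPS bound}
\label{sec_bound}

We consider the stationary GPE with $g,\mu>0$ and no trap,
\begin{equation}
-\frac{\hbar^2}{2M}\triangle\Phi+g|\Phi|^2\Phi-\mu\Phi=0\;,\qquad \Phi=\rho\,e^{\ii S}=\phi_1+\ii\phi_2\;,
\end{equation}
in a bounded connected region $\Gamma$ with smooth boundary. Measuring $\Phi$ in units of $\sqrt{\mu/g}$ and the free energy in units of $\hbar^2\mu/(2Mg)$, we have, up to a constant,
\begin{equation}
E=\int_\Gamma \mathcal E\,\dd^2x\;,\qquad \mathcal E=|\nabla\Phi|^2+U\;,\qquad U=\frac{(1-\rho^2)^2}{2\xi^2}\;,\qquad \xi=\frac{\hbar}{\sqrt{2M\mu}}\;.
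\end{equation}
On $\partial\Gamma$ we prescribe a smooth value $\Phi_b=e^{\ii S_b}$ with total winding number $\nu\geq1$. Negative $\nu$ is covered by complex conjugation.

With $z=x+\ii y$, the system of \cite{CP1} and its proposed modification have the form $2\partial_z\Phi=G(x,\Phi)$. Such a system gives $\triangle\Phi=2G_{\bar z}+2G_\Phi\,\partial_{\bar z}\Phi+G_{\bar\Phi}\bar G$ and leaves $\partial_{\bar z}\Phi$ free. For this to be the GPE identically one needs $G_\Phi=0$. Differentiating the remaining terms in $\Phi$ then gives $|G_{\bar\Phi}|^2=(2\rho^2-1)/\xi^2$, which is impossible at small $\rho$. We therefore allow any total derivative.

A \emph{BPS bound} is a $C^1$ one-form $\alpha$ on $\overline\Gamma\times\mathbb C$ with the following property. Inserting a field in $\dd\alpha$ gives a total derivative $\mathcal N(x,\Phi,\nabla\Phi)\,\dd x\wedge\dd y$, and we require
\begin{equation}
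\mathcal E\geq\mathcal N\qquad\text{for all values of }x,\ \Phi,\ \nabla\Phi\;.
\end{equation}
Its \emph{charge} $Q$ is the integral of $\alpha$ along the graph of $\Phi_b$. The form may depend on $\xi$ and $\Phi_b$, and no symmetry is assumed. Let $Q_{\max}$ be the supremum of all the charges.

An \emph{$N$-valued configuration} is a bounded, locally Lipschitz field of finite energy on an $N$-sheeted covering of $\overline\Gamma$ minus finitely many interior points, which equals $\Phi_b$ on the boundary of every sheet. Its energy $E$ is the total energy divided by $N$. Let $E_{\rm frac}$ be the infimum of $E$ over all $N$ and all such configurations.

Stokes' theorem on the covering gives $E\geq Q$. The removed points do not contribute. Indeed, if $\ell(s)$ is the length of the image of the circle of radius $s$ about one of them, finite energy gives $\int_0\ell(s)^2\,\dd s/s<\infty$, so $\ell(s)\to0$ along a sequence. Hence $Q_{\max}\leq E_{\rm frac}$.

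\begin{theorem}
Let $C_*=2\pi(1+4\ln2)$.
\begin{enumerate}
\item[(a)] For every $\Gamma$ and $\Phi_b$, $\ \liminf_{\xi\to0}Q_{\max}\geq C_*\nu$.
\item[(b)] If $\Phi_b$ is the boundary value of a holomorphic function, such as $e^{\ii\nu\theta}$ on a disk, then
\begin{equation}
C_*\nu-O(\xi^{1/3})\leq Q_{\max}\leq E_{\rm frac}\leq C_*\nu\;.
\end{equation}
The first inequality is given by an explicit BPS bound, and the other two hold for every $\xi$. In particular, $C_*$ is optimal in (a).
\item[(c)] For every $\Gamma$ and $\Phi_b$, $E_{\rm frac}$ is bounded uniformly in $\xi$, and for small $\xi$ no single-valued field saturates any BPS bound. On a disk of radius $R$ with $\Phi_b=e^{\ii\theta}$, this holds whenever $R\geq16\,e\,\xi$.
\end{enumerate}
\end{theorem}

Our bounds are built from a smooth vector field $J(x,S)$ on $\overline\Gamma\times S^1$. We call it an \emph{admissible current} if
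\begin{equation}\label{adm}
\nabla_x\cdot J+\tfrac14|J_S|^2\leq0\;,
\end{equation}
where $\nabla_x$ acts at fixed $S$ and $J_S=\partial_SJ$. Let $L>0$ bound $|J|$ and $\frac12|J_S|$, and take $\xi$ so small that $\eta=2\sqrt{L\xi}\leq\frac14$. Define
\[
\chi(\rho)=\Big(1-\frac{(\rho-1)^2}{\eta^2}\Big)^2\quad\text{for }|\rho-1|\leq\eta\;,\qquad\chi=0\quad\text{otherwise}\;.
\]
Let $c(\rho)\in[0,1]$ be smooth, with $c=1$ for $\rho\leq1-2\eta$ and $c=0$ for $\rho\geq1-\eta$. We take
\begin{equation}\label{N}
\mathcal N=2c(\rho)\det\nabla\Phi+\nabla\cdot\big[\chi(\rho)J(x,S)\big]-36L^4\xi^2\;.
\end{equation}
The first term is the density of $\dd(H\,\dd S)$ with $H(\rho)=\int_0^\rho2s\,c(s)\,\dd s$, and $H\,\dd S$ is smooth at $\Phi=0$. The constant is a divergence as well.

For $|\rho-1|\geq\eta$,
\begin{equation}\label{sq1}
\mathcal E-\mathcal N=4c\,|\partial_{\bar z}\Phi|^2+(1-c)|\nabla\Phi|^2+U+36L^4\xi^2\geq0\;.
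\end{equation}
For $|\rho-1|\leq\eta$,
\begin{align}
\mathcal E-\mathcal N&=\Big|\nabla\rho-\frac{\chi'}2J\Big|^2+\Big|\rho\nabla S-\frac{\chi}{2\rho}J_S\Big|^2+\mathcal R\;,\label{sq2}\\
\mathcal R&=U-\frac{\chi'^2}4|J|^2-\frac{\chi^2}{4\rho^2}|J_S|^2-\chi\,\nabla_x\cdot J+36L^4\xi^2\;.\notag
\end{align}
In this range $U\geq(1-\rho)^2/(2\xi^2)$, $|\chi'|\leq4|1-\rho|/\eta^2$ and $\chi(\chi/\rho^2-1)\leq6|1-\rho|$. Together with \eqref{adm}, these give
\[
\mathcal R\geq\frac{(1-\rho)^2}{4\xi^2}-6L^2|1-\rho|+36L^4\xi^2=\Big(\frac{|1-\rho|}{2\xi}-6L^2\xi\Big)^2\geq0\;.
\]
Thus \eqref{N} is a BPS bound. Its charge is
\begin{equation}\label{Q}
Q=Q_1+Q_2-36L^4\xi^2|\Gamma|\;,\qquad Q_1=2\pi\nu H(1)\geq2\pi\nu(1-4\eta)\;,\qquad Q_2=\oint_{\partial\Gamma}J(x,S_b)\cdot\hat n\,\dd s\;.
\end{equation}
The squares in \eqref{sq1} and \eqref{sq2} give the BPS equations in the vortex cores and in the bulk:
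\begin{equation}\label{BPS}
\partial_{\bar z}\Phi=0\quad(\rho<1-2\eta)\;,\qquad\qquad\nabla S=\tfrac12J_S\quad(\rho=1)\;.
\end{equation}

\subsection{On generalizations of the bound}

The proofs of (a) and (b) use only that $U(\rho)$ is continuous and non-negative, that $U(1)=0$, and that $U\geq(1-\rho)^2/(2\xi^2)$ for $|\rho-1|\leq\frac14$. The same constant therefore appears when, for instance, a repulsive sextic interaction is added.

Part (a) also holds in three dimensions, where $\alpha$ is a two-form. Let $\zeta$ be a smooth curl-free vector field near $\overline\Gamma$ with $|\zeta|\leq1$, and put $\mathcal L=\frac1{2\pi}\oint_{\partial\Gamma}(\nabla S_b\times\zeta)\cdot\hat n\,\dd A$. This is the integral of $\zeta$ along the vortex lines, and we choose the sign of $\zeta$ so that $\mathcal L\geq0$. In \eqref{N}, replace $\det\nabla\Phi$ by $\zeta\cdot(\nabla\phi_1\times\nabla\phi_2)$. This still gives a total derivative, and its modulus is at most $\frac12|\nabla\Phi|^2$. Then $Q_1=2\pi H(1)\mathcal L$, and the remark at the end of Appendix \ref{appC} yields $\liminf_{\xi\to0}Q_{\max}\geq C_*\mathcal L$.

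\section{Value of the topological charge}
\label{sec_charge}

As in \cite{CP1}, $Q_1$ is the vorticity dressed by the amplitude. It tends to $2\pi\nu$ and accounts for the cores. The second charge accounts for the flow outside them, and we want it as large as \eqref{adm} permits.

On the unit disk, put $t=\ln r$ and $\sigma=S-\theta$, and define
\begin{equation}\label{Aw}
A=4\ln\frac{\sum_{n\in\mathbb Z}r^{n^2}e^{\ii n\sigma}}{\sum_{n\geq0}r^{n(n+1)}}\;,\qquad w=\sum_{n\in\mathbb Z}\frac{(-1)^ne^{\ii n\sigma}}{\cosh nt}\;,\qquad B=2\int_0^\sigma(1-w)\,\dd\sigma\;.
\end{equation}
The current is
\begin{equation}\label{J}
J=\frac{A\,\hat r+B\,\hat\theta}{r}\;.
\end{equation}
Since $\nabla_x\cdot J=(A_t-B_\sigma)/r^2$, equality in \eqref{adm} amounts to
\begin{equation}\label{HJ}
A_t+\tfrac14A_\sigma^2+w^2=1\;.
\end{equation}
In Appendix \ref{appA} we prove \eqref{HJ} and show that $J$ is smooth for $r<1$, including at the origin. We also show that $|J|+|J_S|\leq C/\delta$ for $r\leq e^{-\delta}$ and $0<\delta\leq1$, and that
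\begin{equation}\label{A0}
A|_{\sigma=0}\geq4\ln2+t\;,\qquad\lim_{t\to0}A|_{\sigma=0}=4\ln2\;.
\end{equation}

Now let $\Phi_b$ be the boundary value of a holomorphic function $h$, and put $f=e^{-\delta}h$. Writing vectors as complex numbers, consider the current $\overline{f'(z)}\,J(f(z),S)$ on $\Gamma$. It is admissible, because both terms of \eqref{adm} are multiplied by $|f'|^2$. On $\partial\Gamma$ we have $|f|=e^{-\delta}$ and $S_b=\arg f$, so
\[
Q_2=2\pi\nu\,A|_{t=-\delta,\,\sigma=0}\geq2\pi\nu(4\ln2-\delta)\;.
\]
Take $\delta=\xi^{1/3}$ and $L$ a constant multiple of $1/\delta$. Then $\eta=O(\xi^{1/3})$ and $L^4\xi^2=O(\xi^{2/3})$, so \eqref{Q} gives $Q\geq C_*\nu-O(\xi^{1/3})$. This is the first inequality in (b).

For a general boundary phase we have no explicit current. Nevertheless, Appendix \ref{appC} proves that for every $\Gamma$ and $\Phi_b$,
\begin{equation}\label{univ}
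\sup_{J\ \text{admissible}}Q_2\geq8\pi\nu\ln2\;.
\end{equation}
Fixing an admissible $J$ and letting $\xi\to0$ in \eqref{Q} gives $\liminf Q_{\max}\geq2\pi\nu+Q_2$. Taking the supremum over $J$ proves (a).

\section{Elliptic profile and fractional vorticity from the BPS equations}
\label{sec_frac}

\subsection{The distribution of the phase}

For the current \eqref{J}, the bulk equations in \eqref{BPS} read
\begin{equation}\label{BPSpolar}
S_t=\tfrac12A_\sigma\;,\qquad S_\theta=1-w\;.
\end{equation}
Denote the average over $\sigma\in[-\pi,\pi]$ by $\langle\cdot\rangle$, and introduce
\begin{equation}\label{p}
p=\sum_{n\in\mathbb Z}\frac{e^{\ii n\sigma}}{\cosh nt}=\frac{2K}{\pi}\,\mathrm{dn}\Big(\frac{K\sigma}{\pi}\Big)>0\;,\qquad P=\int_0^\sigma p\,\dd\sigma\;,\qquad a=\prod_{n\geq1}\tanh^4nt\;.
\end{equation}
Here the elliptic function $\mathrm{dn}$ and its quarter period $K$ have nome $r$ \cite{DLMF}. The function $a$ decreases from $1$ at the center to $0$ at the boundary. Appendix \ref{appA} shows that
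\begin{equation}\label{pid}
p\,w=a\;,\qquad P_t+\tfrac12A_\sigma\,p=0\;,\qquad\langle\sigma^2p\rangle=O(t^2)\;.
\end{equation}
After multiplication by $p$, the equations \eqref{BPSpolar} become
\begin{equation}\label{contact}
\dd P+a\,\dd\theta=0\;.
\end{equation}
If $a$ were constant, the solutions would be the level sets of $P+a\theta$. Equally spaced levels have phases distributed with density $p$ and mean circulation $2\pi(1-a)$. Since $a$ varies, \eqref{contact} has no smooth solution. The variation has to be supplied by vortices, with total vorticity $1-a$ inside the radius $r$.

The energy of the flow \eqref{BPSpolar}, averaged with the density $p$, can be computed exactly. From $pw=a$ and $\langle p\rangle=\langle w\rangle=1$ we get $\langle p(1-w^2)\rangle=1-a=\langle p(1-w)^2\rangle$. Then \eqref{HJ} and \eqref{pid} give
\[
\frac{\dd}{\dd t}\langle pA\rangle=\big\langle p\,(A_t+\tfrac12A_\sigma^2)\big\rangle=\big\langle p\,[\tfrac14A_\sigma^2+(1-w)^2]\big\rangle=\Big\langle\frac{P_t^2+(P_\sigma-a)^2}{P_\sigma}\Big\rangle\;.
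\]
The function $A$ vanishes at $r=0$ and, at fixed $r$, is largest at $\sigma=0$. By \eqref{A0},
\begin{equation}\label{I}
2\pi\int_{-\infty}^0\Big\langle\frac{P_t^2+(P_\sigma-a)^2}{P_\sigma}\Big\rangle\,\dd t\leq8\pi\ln2\;.
\end{equation}

\subsection{Configurations with fractional vorticity $1/N$}

We now replace $a$ by a step function and place $N$ tiny cores on the circles where it jumps. Going around a core takes each sheet to the next, so the core has vorticity $1/N$. Inside it, $\Phi$ is the $N$-valued inverse of a Blaschke product. This solves $\partial_{\bar z}\Phi=0$ and costs exactly $2\pi/N$ in gradient energy. The cores thus contribute $2\pi$, and the bulk contributes \eqref{I}.

Appendix \ref{appB} carries this out. On the unit disk with $\Phi_b=e^{\ii\theta}$, it gives a sequence of configurations with $\rho\leq1$ such that
\begin{equation}\label{seq}
\limsup\ (\text{gradient energy per sheet})\leq C_*\;,\qquad\text{area}\,\{\rho\neq1\text{ on some sheet}\}\to0\;.
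\end{equation}
A holomorphic $h$ with boundary value $\Phi_b$ is a branched covering of the disk of degree $\nu$. Composition with $h$ multiplies the gradient energy by $\nu$, and the area on which $\rho\neq1$ still tends to zero. Hence $E_{\rm frac}\leq C_*\nu$ for every $\xi$, which completes the proof of (b).

A general $\Phi_b$ extends to a smooth field with $\rho=1$ outside a small disk in $\Gamma$, equal to $e^{\ii\nu\theta}$ on the rim of that disk. Take $N$ copies of this extension and fill the disk as above. This bounds $E_{\rm frac}$ independently of $\xi$, which is the first claim in (c).

\section{Single-valued vortices}
\label{sec_single}

The minimal energy of single-valued fields diverges as $\xi\to0$ \cite{BBH}. Otherwise a weak $H^1$ limit would have $\rho=1$, and hence zero Jacobian, although its boundary value forces $\int_\Gamma\det\nabla\Phi=\pi\nu$. Since $Q_{\max}\leq E_{\rm frac}$ stays bounded, no BPS bound is saturated by a single-valued field when $\xi$ is small.

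On a disk of radius $R$ with $\Phi_b=e^{\ii\theta}$, Chen, Liu, Wei and Yang proved that the radial vortex $\rho(r)e^{\ii\theta}$ minimizes the energy among single-valued fields for every $\xi$ \cite[Theorem 1.1]{CLWY}. Dropping $\rho'^2$ and minimizing $\rho^2/r^2+U$ pointwise, we obtain for $R>\xi$
\[
E\geq2\pi\int_0^\xi\frac{r\,\dd r}{2\xi^2}+2\pi\int_\xi^R\Big(\frac1r-\frac{\xi^2}{2r^3}\Big)\dd r>2\pi\ln\frac R\xi\;.
\]
As $C_*=2\pi\ln(16\,e)$, this completes the proof of (c).

The smallness of $\xi$ is needed in (c), by a standard convexity argument (compare \cite{INSZ}). If $\xi^{-2}$ is below the first Dirichlet eigenvalue of $\Gamma$, there is a function $f>0$ on $\overline\Gamma$ with $-\triangle f=\xi^{-2}f$. For a solution $\Phi_0$ of the GPE with boundary value $\Phi_b$, and $\Psi=\Phi-\Phi_0$,
\[
\mathcal E(\Phi)=f^2\Big|\nabla\frac\Psi f\Big|^2+\frac{|\Phi_0\Psi|^2}{\xi^2}+\frac{(\rho^2-|\Phi_0|^2)^2}{2\xi^2}+\mathcal E(\Phi_0)+\nabla\cdot\big(2\re\bar\Psi\nabla\Phi_0+|\Psi|^2\nabla\ln f\big)\;.
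\]
The last two terms define a BPS bound, and $\Phi_0$ saturates it. The unit vortex in a disk therefore saturates a BPS bound for $R/\xi<2.4$, and none for $R/\xi\geq43.5$.

\section{Conclusion and Final Remarks}
\label{sec_concl}

The two-charge structure found in \cite{CP1} at $\mu=0$ extends to $\mu>0$, with a theta-function current in place of the cubic one. For small healing length, the best constant is $2\pi(1+4\ln2)$ per unit of vorticity. Fractional vortices are what fixes it: they make the bound asymptotically sharp, and they prevent ordinary vortices from saturating any BPS bound.

Unlike at $\mu=0$, the saturation is only asymptotic. Our $N$-valued configurations form a minimizing sequence in the limit $\xi\to0$, and they are not exact solutions of the GPE. We have not determined the limit of $Q_{\max}$ for non-holomorphic boundary data, the exact radius at which the unit vortex stops saturating a bound, or the effect of a trap.

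\begin{appendices}

\section{Identities for the theta-function current}
\label{appA}

Put $\tau=-t>0$, and let $\vartheta$ and $\psi$ be the numerator and the denominator inside the logarithm in \eqref{Aw}. Jacobi's triple product \cite{DLMF} gives
\[
\vartheta=\prod_{n\geq1}(1-r^{2n})\,|1+r^{2n-1}e^{\ii\sigma}|^2\;,\qquad\psi=\prod_{n\geq1}(1-r^{2n})(1+r^{2n})^2=\prod_{n\geq1}\frac{1-r^{4n}}{1-r^{4n-2}}\;.
\]
In particular, $\vartheta$ is positive and largest at $\sigma=0$. Expanding the logarithms,
\begin{equation}\label{Aseries}
A=-8\sum_{n\geq1}\ln(1+r^{2n})+4\sum_{n\geq1}\frac{(-1)^{n-1}\cos n\sigma}{n\sinh n\tau}\;,\qquad\ln\psi=\sum_{n\geq1}\frac{1-\tanh n\tau}{2n}\;.
\end{equation}

\paragraph{Proof of \eqref{HJ}.}
The heat equation $\vartheta_t=-\vartheta_{\sigma\sigma}$ gives, as in the Cole-Hopf transformation,
\[
A_t+\tfrac14A_\sigma^2=-A_{\sigma\sigma}-4\,\partial_t\ln\psi=-A_{\sigma\sigma}-2\sum_{l\geq1}\sech^2l\tau\;.
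\]
For $n\neq0$, the $n$th Fourier coefficient of $w^2$ is $(-1)^n$ times
\[
\sum_{l\in\mathbb Z}\frac1{\cosh l\tau\,\cosh(n-l)\tau}=\sum_{l\in\mathbb Z}\frac{\tanh l\tau-\tanh(l-n)\tau}{\sinh n\tau}=\frac{2n}{\sinh n\tau}\;.
\]
Comparison with \eqref{Aseries} shows that
\begin{equation}\label{w2}
w^2=A_{\sigma\sigma}+1+2\sum_{l\geq1}\sech^2l\tau\;,
\end{equation}
and \eqref{HJ} follows.

\paragraph{Regularity and size of $J$.}
As a complex number, $J=(A+\ii B)/\bar z$. With $\omega=re^{\ii\sigma}=\bar z\,e^{\ii S}$,
\[
A+\ii B=-8\sum_{n\geq1}\ln(1+|\omega|^{2n})+8\sum_{n\geq1}\frac{(-1)^{n-1}}n\,\frac{\omega^n+|\omega|^{2n}\bar\omega^n}{1-|\omega|^{4n}}\;.
\]
This power series in $\omega$ and $\bar\omega$ is divisible by $\omega$, so $J$ is smooth at the origin. The series above bound $|A|$, $|B|$ and $|w|$ by $C(1+1/\tau)$. By \eqref{w2}, also $|A_\sigma|\leq\int_{-\pi}^{\pi}|A_{\sigma\sigma}|\,\dd\sigma\leq4\pi\langle w^2\rangle\leq C(1+1/\tau)$. This gives the bound on $J$ and $J_S$.

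\paragraph{Proof of \eqref{A0}.}
By Poisson summation,
\[
\vartheta|_{\sigma=0}=\sqrt{\frac\pi\tau}\sum_{l\in\mathbb Z}e^{-\pi^2l^2/\tau}\;,\qquad2r^{1/4}\psi=\sqrt{\frac\pi\tau}\sum_{l\in\mathbb Z}(-1)^le^{-\pi^2l^2/\tau}\;.
\]
The ratio of the first expression to the second is at least $1$, and it tends to $1$ as $\tau\to0$.

\paragraph{Proof of \eqref{pid}.}
We have $w(\sigma)=p(\sigma+\pi)$. The classical identities $\mathrm{dn}(u)\,\mathrm{dn}(u+K)=k'$, $2K/\pi=\theta_3^2$ and $k'=\theta_4^2/\theta_3^2$ \cite{DLMF} give
\[
pw=\theta_3^2\theta_4^2=\prod_{n\geq1}\Big(\frac{1-r^{2n}}{1+r^{2n}}\Big)^4=a\;.
\]
Next, the $n$th Fourier coefficient of $\frac12A_\sigma p$ is
\[
\frac1\ii\sum_{l\neq0}\frac{(-1)^l}{\sinh l\tau\,\cosh(n-l)\tau}=\frac1{\ii\cosh n\tau}\sum_{l\neq0}(-1)^l\big[\coth l\tau+\tanh(n-l)\tau\big]\;.
\]
In symmetric partial sums the $\coth$ terms cancel in pairs. If the term $l=0$ is restored, the $\tanh$ terms also cancel in pairs, except for $2|n|$ alternating terms whose sum tends to zero. The coefficient is therefore $-\tanh n\tau/(\ii\cosh n\tau)$, which is that of $-P_t$. Finally, Poisson summation gives
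\[
p=\frac\pi\tau\sum_{l\in\mathbb Z}\sech\frac{\pi(\sigma-2\pi l)}{2\tau}\;,
\]
so $p>0$ and $\langle\sigma^2p\rangle=O(\tau^2)$.

\section{Construction of the $N$-valued configurations}
\label{appB}

We prove \eqref{seq}. The gradient energy is conformally invariant, so we compute it in the coordinates $(t,\theta)$. Fix a small $\delta$ and a large $T$.

\paragraph{Approximation of the profile.}
Let $X(t,\cdot)$ be the inverse of the odd increasing function $P(t,\cdot)$. For $0<\varrho<1$ and an integer $m$, define
\[
\beta_t(\Phi)=\prod_{l=1}^m\frac{\Phi-\lambda_l}{1-\bar\lambda_l\Phi}\;,\qquad\lambda_l=\varrho\,e^{\ii X(t,2\pi l/m)}\;.
\]
The zeros are symmetric under conjugation, so $\beta_t(e^{\ii\sigma})=e^{\ii mP_m(t,\sigma)}$ with $P_m(t,0)=0$. The derivative $\partial_\sigma P_m$ is positive, and it is a Riemann sum for the convolution of $p$ with the Poisson kernel of radius $\varrho$. If $\varrho\to1$ slowly enough as $m\to\infty$, then $P_m\to P$ in $C^1([-T,-\delta]\times\mathbb R)$. We set $P_m=\sigma$ for $t\leq-T-1$ and interpolate linearly in $t$ on $[-T-1,-T]$.

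Since $a$ is monotone, we can choose $-T<t_1<\dots<t_m<-\delta$ such that the step functions $a_m(t)=1-\frac1m\#\{j:t_j<t\}$ tend to $a$ on $(-T,-\delta)$. At $t=-T$, both $P-\sigma$ and $p-1$ are $O(e^{-T})$. Hence \eqref{I} gives
\begin{equation}\label{Im}
\mathcal I_m=2\pi\int_{-\infty}^{-\delta}\Big\langle\frac{(\partial_tP_m)^2+(\partial_\sigma P_m-a_m)^2}{\partial_\sigma P_m}\Big\rangle\dd t\;,\qquad\limsup_{m\to\infty}\mathcal I_m\leq8\pi\ln2+O(e^{-2T})\;.
\end{equation}

\paragraph{The sheets for $t\leq-\delta$.}
For $j=1,\dots,m$, fix a Lipschitz, $2\pi\ii$-periodic function $v_j(\zeta)$ on $|\re\zeta|\leq1$ with these properties:
\begin{itemize}
\item $v_j=2\zeta$ on the disk $|\zeta|\leq\frac12$, and $|v_j|=1$ outside this disk and its translates;
\item $v_j=e^{\ii(j-1)\im\zeta}$ on the left edge, and $v_j=e^{\ii j\im\zeta}$ on the right edge.
\end{itemize}
It exists because the winding numbers match.

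Let $n$ be large and $N=mn$. Put $u=v_j\big(n(t-t_j+\ii\theta)\big)$ in the strip $|t-t_j|\leq1/n$. Off the strips, put $u=e^{\ii jn\theta}$, where $j$ is the number of strips below $t$. The \emph{cores} are the $N$ disks of radius $1/(2n)$ centered at the points $(t_j,2\pi l/n)$. Let $(t,\theta)\mapsto(\hat t,\hat\theta)$ be the $2$-Lipschitz map that collapses each core radially to its center and is the identity outside the concentric disks of twice the radius.

Outside the cores, let $\Phi=e^{\ii S}$ run over the $N$ solutions of
\begin{equation}\label{sheets}
\exp\Big(\ii N\big[\hat\theta+P_m(\hat t,S-\hat\theta)\big]\Big)=u\;.
\end{equation}
In the core centered at $(t_j,\theta_0)$, let $\Phi$ run over the $N$ roots of
\begin{equation}\label{core}
\beta_{t_j}\big(e^{-\ii\theta_0}\Phi\big)^n=u\;.
\end{equation}
The two equations agree on the rim of the core, because $e^{\ii N\theta_0}=1$. The roots of \eqref{core} lie in the closed unit disk and are simple except over finitely many interior points. For $t\leq-T-1$ the sheets are constant.

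\paragraph{The sheets for $-\delta\leq t\leq0$.}
Near $t=-\delta$, \eqref{sheets} reads $P_m(t,\sigma)\in\frac{2\pi}N\mathbb Z$. On that circle the sheets are therefore $S=\theta+\sigma_l$, with constants $\sigma_l\in[-\pi,\pi)$. We continue them by $S=\theta+\sigma_l|t|/\delta$ and $\rho=1$, so that all of them equal $e^{\ii\theta}$ at $r=1$.

\paragraph{The energy.}
We first let $n\to\infty$ at fixed $m$. There are four contributions to the gradient energy per sheet.
\begin{enumerate}
\item In a core, $u$ maps conformally onto the unit disk, and the left side of \eqref{core} is a Blaschke product of degree $N$. The sheets are thus holomorphic, and together they cover the unit disk once. Their total gradient energy is $2\pi$. The $N$ cores contribute $2\pi$ per sheet.
\item In the rest of the strips, $|\nabla u|/N$ is bounded and $\partial_\sigma P_m$ is bounded below, so $|\nabla S|$ is bounded independently of $n$. The strips have area $O(1/n)$, and their contribution tends to zero.
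\item Off the strips and for $t\le-\delta$, \eqref{sheets} reads $P_m+a_m\theta\in\frac{2\pi}N\mathbb Z$. Thus $S_t=-\partial_tP_m/\partial_\sigma P_m$ and $S_\theta=1-a_m/\partial_\sigma P_m$. The average over the sheets is a Riemann sum in the variable $P_m$, so the contribution tends to $\mathcal I_m$.
\item The outer annulus contributes $2\pi\big(\delta+\frac1{N\delta}\sum_l\sigma_l^2\big)$. As $n\to\infty$ and then $m\to\infty$, this tends to $2\pi\big(\delta+\langle\sigma^2p\rangle|_{t=-\delta}/\delta\big)$, which is $O(\delta)$ by \eqref{pid}.
\end{enumerate}
Moreover, $\rho=1$ outside the cores, whose total area is $O(1/n)$. Using \eqref{Im} and finally letting $T\to\infty$ and $\delta\to0$, we obtain \eqref{seq}.

\section{Deduction of the bound for arbitrary boundary data}
\label{appC}

Let $D\geq0$ be the supremum in \eqref{univ}. We may assume that it is finite. We first turn $D$ into the energy of a distribution of phases, and then bound that energy from below. The symbols $p$, $P$ and $X$ now refer to this distribution.

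\paragraph{Duality.}
This step follows the duality argument of \cite{Brenier,Lavenant}. In the space of continuous pairs $(f,G)$ on $\overline\Gamma\times S^1$, with $f$ scalar and $G$ a vector, consider the convex set $\mathcal K=\{f+\frac14|G|^2\leq0\}$. The pairs $(\nabla_x\cdot J,J_S)$ with $J$ smooth form a subspace, which contains the interior point $(-2,0)$ of $\mathcal K$. The flux $Q_2$ is a well-defined linear functional on this subspace, since it vanishes when $J_S=0$ and $\nabla_x\cdot J=0$.

By the Hahn-Banach theorem, $Q_2$ extends to a continuous functional that is at most $D$ on $\mathcal K$. Write it as $\int f\,\dd p+\int G\cdot\dd j$ with measures $p$ and $j$. Letting $f\to-\infty$ shows that $p\geq0$. Taking $f=-\frac14|G|^2$ and rescaling $G$ shows that $j=Vp$ with $\int|V|^2\dd p\leq D$. By construction,
\begin{equation}\label{weak}
\int(\nabla_x\cdot J+V\cdot J_S)\,\dd p=\oint_{\partial\Gamma}J(x,S_b)\cdot\hat n\,\dd s\qquad\text{for all smooth }J\;.
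\end{equation}

\paragraph{Smoothing.}
Fix $\epsilon>0$. Extend $e^{\ii S_b}$ smoothly to an outer collar so thin that $\int|\nabla S_b|^2\leq\epsilon$ on it. There, put $p=\delta(S-S_b(x))$ and $V=\nabla S_b$. By \eqref{weak}, the equation $\nabla_xp+\partial_Sj=0$ holds on the enlarged region. It implies that the $x$-marginal of $p$ has constant density, and the constant is $1$ because of the collar.

Take a smooth region $\Gamma'\supset\overline\Gamma$ whose boundary lies in the interior of the collar. Convolve $p$ and $j$ with a Poisson kernel $k$ in $S$, and then with a mollifier of small radius $\kappa$ in $x$. We obtain smooth densities with respect to $\dd^2x\,\dd S/2\pi$. Since $|j|^2/p$ is jointly convex, they satisfy
\begin{equation}\label{smooth}
p>0\;,\qquad\langle p\rangle=1\;,\qquad\nabla_xp+\partial_Sj=0\;,\qquad\int_{\Gamma'}\Big\langle\frac{|j|^2}p\Big\rangle\dd^2x\leq D+\epsilon\;,
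\end{equation}
where the averages are now over $S$. As $\kappa\to0$, $p$ tends smoothly to $k(S-S_b(x))$ near $\partial\Gamma'$.

\paragraph{Fourier modes.}
Let $P$ be the primitive of $p$ in $S$ with $\langle P-S\rangle=0$, and let $X(x,q)=q+Y(x,q)$ be its inverse. Then $Y$ is periodic in $q$ with zero mean, and we write $Y=\sqrt2\,\re\sum_{n\geq1}y_n(x)e^{\ii nq}$. By \eqref{smooth}, $b=\nabla_xP+j$ does not depend on $S$, and $j/p=\nabla_xX+b\,X_q$. Since $\dd q=p\,\dd S$, Parseval's identity gives, for every $m$,
\begin{equation}\label{G}
\Big\langle\frac{|j|^2}p\Big\rangle\geq\mathcal G[y]:=\min_{b\in\mathbb R^2}\sum_{i=1}^2\big(b_i^2+|u_i|^2\big)\;,\qquad u_{i,n}=\partial_iy_n+\ii n\,b_i\,y_n\;,\quad n=1,\dots,m\;.
\end{equation}
From now on, $b$ is the minimizer in \eqref{G}. It satisfies $b_i=-\sum_nn\im(\bar y_nu_{i,n})$. Taking the curl of this relation,
\begin{equation}\label{curl}
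\Lambda\curl b=-2\sum_nn\im(\bar u_{1,n}u_{2,n})\;,\qquad\Lambda=1+\sum_nn^2|y_n|^2\;.
\end{equation}

As $\kappa\to0$, the boundary values of $y_n$ tend in $C^1(\partial\Gamma')$ to $y_n^0e^{-\ii nS_b}$, with constants $y_n^0$ that depend only on $k$. For boundary values of this form, the tangential part of $b$ is $(1-1/\Lambda)\,\dd S_b$. When $k$ concentrates at the origin, the function $Y$ that corresponds to $S_b=0$ tends boundedly to $-q$ on $(-\pi,\pi)$. Hence $|y_n^0|^2\to2/n^2$.

\paragraph{An auxiliary function.}
On $\mathbb C^m$, define
\begin{equation}\label{F}
F(y)=\frac1\pi\int_0^\infty\ln W\,\dd s\;,\qquad W=1+\sum_{n=1}^m\frac{|y_n|^2}{s^2+n^{-2}}\;.
\end{equation}
This choice is suggested by the rotationally symmetric case. There the equations for the $y_n$ are an elliptic version of the Kirchhoff equation of Pokhozhaev \cite{Pokh}, and they separate in elliptic coordinates like the Neumann system \cite{Moser}. We need two properties:
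\begin{align}
|\nabla F|^2&=1-1/\Lambda\;,\label{F1}\\
F''(u_1,u_1)+F''(u_2,u_2)&\geq\frac2\Lambda\Big|\sum_nn\im(\bar u_{1,n}u_{2,n})\Big|\qquad\text{for all }u_1,u_2\in\mathbb C^m\;.\label{F2}
\end{align}
By phase invariance and continuity, it suffices to prove them at points where all $y_n>0$.

For real $y$, let $\mathsf K_0=\mathrm{diag}(n^{-2})$ and $\mathsf K=\mathsf K_0+yy^T$. Then $W=\det(s^2+\mathsf K)/\det(s^2+\mathsf K_0)$, and integration gives $F=\tr\mathsf K^{1/2}-\tr\mathsf K_0^{1/2}$. Thus $\nabla F=\mathsf K^{-1/2}y$. The Sherman-Morrison formula gives $y^T\mathsf K^{-1}y=(\Lambda-1)/\Lambda$, which is \eqref{F1}.

By \eqref{F}, $(\nabla F)_n=d_ny_n$ with $d_n>0$. The Hessian of $F$ is block diagonal. It equals $\mathrm{diag}(d_n)$ on imaginary vectors. On real vectors it is a matrix $\mathsf H$ whose off-diagonal entries are
\[
\mathsf H_{nl}=-\frac{4y_ny_l}\pi\int_0^\infty\frac{\dd s}{(s^2+n^{-2})(s^2+l^{-2})W^2}\leq0\;.
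\]
Differentiating \eqref{F1} gives $(\mathsf H\nabla F)_n=n^2y_n/\Lambda^2$. Therefore the matrix $\mathsf Z=\mathsf H-\mathrm{diag}\big(n^2/(\Lambda^2d_n)\big)$ annihilates the positive vector $\gamma=\nabla F$. For every real vector $v$, it follows that
\[
v^T\mathsf Zv=-\frac12\sum_{n\neq l}\mathsf H_{nl}\,\gamma_n\gamma_l\Big(\frac{v_n}{\gamma_n}-\frac{v_l}{\gamma_l}\Big)^2\geq0\;.
\]
Hence
\[
F''(u,u)\geq\sum_n\Big[\frac{n^2}{\Lambda^2d_n}(\re u_n)^2+d_n(\im u_n)^2\Big]\;.
\]
Pairing $\re u_{1,n}$ with $\im u_{2,n}$, and $\re u_{2,n}$ with $\im u_{1,n}$, the inequality of arithmetic and geometric means yields \eqref{F2}.

\paragraph{The flow.}
Deform the map $y:\Gamma'\to\mathbb C^m$ pointwise by $\partial_\lambda y=\nabla F(y)$, for $\lambda\leq0$. Since $d_n>0$, the flow exists for all $\lambda\leq0$ and tends to $0$ as $\lambda\to-\infty$. It commutes with the phase rotations of the $y_n$. Consequently, at fixed $b$, each $u_i$ evolves by the linearized flow. The variation of $b$ does not contribute to that of $\mathcal G$, because $b$ is the minimizer. By \eqref{F2} and \eqref{curl},
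\begin{equation}\label{flow}
\partial_\lambda\mathcal G=2F''(u_1,u_1)+2F''(u_2,u_2)\geq2\,|\curl b|\;.
\end{equation}
Integrate over $\Gamma'$ and over $-T\leq\lambda\leq0$. With \eqref{smooth}, \eqref{G} and $\mathcal G\geq0$, this gives
\[
D+\epsilon\geq2\int_{-T}^0\Big|\oint_{\partial\Gamma'}b\Big|\,\dd\lambda\;.
\]
Now let $\kappa\to0$. The boundary values become $y_n^0(\lambda)e^{-\ii nS_b}$, where $y^0(\lambda)$ is the flow line through $y^0$. By \eqref{F1},
\[
\oint_{\partial\Gamma'}b\ \longrightarrow\ 2\pi\nu\Big(1-\frac1\Lambda\Big)=2\pi\nu\,\frac{\dd}{\dd\lambda}F\big(y^0(\lambda)\big)\;.
\]
Letting $T\to\infty$, we find $D+\epsilon\geq4\pi\nu F(y^0)$.

Finally, let $k$ concentrate and then let $m\to\infty$. The function $W$ increases to
\[
1+\sum_{n\geq1}\frac2{n^2s^2+1}=\frac\pi s\coth\frac\pi s=\prod_{l\geq1}\frac{s^2+(l-\frac12)^{-2}}{s^2+l^{-2}}\;.
\]
Since $\frac1\pi\int_0^\infty\ln\frac{s^2+c_1^2}{s^2+c_2^2}\,\dd s=c_1-c_2$ for $c_1,c_2>0$, monotone convergence gives
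\[
F\ \longrightarrow\ \sum_{l\geq1}\Big(\frac1{l-\frac12}-\frac1l\Big)=2\ln2\;.
\]
Therefore $D+\epsilon\geq8\pi\nu\ln2$ for every $\epsilon>0$, which proves \eqref{univ}.

\paragraph{Remark on three dimensions.}
The duality, smoothing and Fourier steps do not depend on the dimension. At each point, choose the third axis along $\zeta$. By \eqref{F2}, $F''(u_3,u_3)\geq0$, so \eqref{flow} becomes $\partial_\lambda\mathcal G\geq2\,\zeta\cdot(\nabla\times b)$. As $\zeta$ is curl-free, the integral of $\zeta\cdot(\nabla\times b)$ is the flux of $b\times\zeta$, which tends to $2\pi\mathcal L(1-1/\Lambda)$. Hence \eqref{univ} holds with $\mathcal L$ in place of $\nu$.

\end{appendices}

\end{document}
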